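\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the weighted heat kernel upper bound\\ on Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B. Wang and J. Wang recently bounded the weighted heat kernel $H_f$ of a Ricci shrinker from above in terms of the potential function $f$. We derive their estimate from a single monotonicity formula, which treats all times at once and produces the optimal constant. The same formula bounds $H_f$ by a Mehler kernel off the diagonal. We also give an elementary proof of their geometric application, that $R=o(f)$ whenever $|\nabla R|=o(f^{3/2})$.
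\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, a Ricci shrinker $(M^n,g,f)$ is a complete connected Riemannian manifold together with a smooth function $f$ such that
\begin{equation}\label{shrinker}
Rc+Hess\,f=\frac12 g.
\end{equation}
After a constant is added to $f$, the scalar curvature $R$ satisfies
\begin{equation}\label{identities}
R+\Delta f=\frac n2,\qquad R+|\nabla f|^2=f,
\end{equation}
and the entropy $\bmu$ is defined by $\int_M e^{-f}dv=(4\pi)^{\frac n2}e^{\bmu}$. Let $H_f(x,y,t)$ denote the heat kernel of $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$ with respect to $dv_f=e^{-f}dv$. Its Doob transform
\[
H_\phi(x,y,t)=H_f(x,y,t)\,e^{-\frac{f(x)+f(y)}2}
\]
is the heat kernel of $\Delta-\phi$ with respect to $dv$, where $\phi=(f+R-n)/4$.

Our purpose is to give a short proof of the main estimate of B. Wang and J. Wang \cite[Theorem 1.1]{WW}. They obtain it with an unspecified constant $C(n)$ in place of $(4\pi)^{-n/2}$.

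\begin{theorem}\label{tA}
On every Ricci shrinker, for all $x,y\in M$ and $t>0$,
\[
H_f(x,y,t)\le\frac{e^{-\bmu}}{\left(4\pi(1-e^{-t})\right)^{\frac n2}}
\exp\left(\frac{f(x)+f(y)}2\left(1-\tanh\frac t4\right)\right).
\]
Equivalently,
\[
H_\phi(x,y,t)\le\frac{e^{-\bmu}}{\left(4\pi(1-e^{-t})\right)^{\frac n2}}
\exp\left(-\frac{f(x)+f(y)}2\tanh\frac t4\right).
\]
\end{theorem}

The constant cannot be lowered on any shrinker, because both sides of the first inequality tend to $(4\pi)^{-n/2}e^{-\bmu}$ as $t\to\infty$. Our proof also supplies an off-diagonal term.

\begin{theorem}\label{tB}
On every Ricci shrinker, for all $x,y\in M$ and $t>0$,
\[
H_\phi(x,y,t)\le\frac{e^{-\bmu}}{\left(4\pi(1-e^{-t})\right)^{\frac n2}}
\exp\left(-\frac{\big(\sqrt{f(x)}-\sqrt{f(y)}\big)^2}{2\sinh\frac t2}
-\frac{f(x)+f(y)}2\tanh\frac t4\right).
\]
\end{theorem}

For comparison, on the Gaussian shrinker $(\mathbb R^n,g_E,|x|^2/4)$ one has $\bmu=0$, and Mehler's formula reads
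\[
H_\phi(x,y,t)=\frac1{\left(4\pi(1-e^{-t})\right)^{\frac n2}}
\exp\left(-\frac{|x-y|^2}{8\sinh\frac t2}-\frac{|x|^2+|y|^2}8\tanh\frac t4\right).
\]
Thus Theorem \ref{tB} is an equality there whenever $x$ and $y$ lie on a common ray from the origin.

The proof of Theorem \ref{tA} in \cite{WW} has five steps. One application of Davies' method bounds $H_\phi$. A second gives a bound weighted in one variable, for $t\le1$. A noncompact maximum principle extends this to large times. A duality argument gives a weighted integral bound. Finally, the semigroup law combines the last two bounds. We replace these steps by one differentiation. For a solution $u$ of $\partial_tu=\Delta_fu$ on $[0,T]$, we follow
\[
\big\|u\,e^{-a(t)f}\big\|_{L^{1/q(t)}(dv)},\qquad a(t)=\frac1{1+ce^t},
\]
while $q$ decreases from $1$ to $0$. For every $c$, the scalar curvature terms left over by the logarithmic Sobolev inequality form a square with the favorable sign. We are therefore free to take $c=e^{-T/2}$, which gives $x$ and $y$ the same weight and makes the semigroup law unnecessary. A suitable $q$ turns the remaining terms into an exact derivative, so large times need no separate treatment.

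No result of \cite{WW} is used. As in that paper, the analytic input is the logarithmic Sobolev inequality of Li--Wang \cite{LW}. To show that no difficulty is concealed in it, we prove it from the Bochner formula in the last section.

Several ideas come from earlier work. Differentiating a norm with a moving exponent is the method of Gross \cite{Gr} and Davies--Simon \cite{DS}. It was applied to shrinkers by Li--Wang \cite{LW} and Wu \cite{Wu}. The bound of \cite[Theorem 15]{LW}, rewritten for $H_f$ in \cite[Proposition 6.2]{WW}, is the case $c=0$ of Theorem \ref{tfamily} below. Sharp constants were obtained by tuning the exponent in Bakry--Concordet--Ledoux \cite{BCL} and Loss--Thaller \cite{LT}, and weighted forms of ultracontractivity are studied in \cite{BBGM}. The weight with $c=1$ occurs in Macbeth's $L^2$ estimate \cite{Ma}. It also occurs in \cite[Proposition 4.2]{WW}, which is the computation closest to ours, and the weight with $c=e^{-T/2}$ is used for an integral bound in \cite[Proposition 4.9]{WW}. Our contribution is to run the $L^1\to L^\infty$ argument for the whole family of weights, with an exponent adapted to each.

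The base point estimates of \cite[Theorem 1.2]{WW} are recovered in Section \ref{sec-upper}. The geometric application \cite[Theorem 1.4]{WW} was proved there through a differential Harnack inequality and the Nash entropy. We show that it needs no heat kernel.

\begin{theorem}\label{tC}
If a noncompact Ricci shrinker satisfies $|\nabla R|/f^{3/2}\to0$ as $f\to\infty$, then $R/f\to0$ as $f\to\infty$.
\end{theorem}

The heat kernel lower bound of \cite{WW} is not considered here.

\subsection*{Organization of the paper}
Section \ref{sec-pre} lists the standard facts we use. Section \ref{sec-ultra} contains the monotonicity formula and the resulting family of kernel bounds. In Section \ref{sec-upper} we specialize the parameter to obtain Theorems \ref{tA} and \ref{tB}. Section \ref{sec-scalar} proves Theorem \ref{tC}. Section \ref{sec-lsi} proves the logarithmic Sobolev inequality, and can be skipped by a reader who quotes it from \cite{LW}.

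\section{Preliminaries}\label{sec-pre}

By Chen \cite{Ch}, $R\ge0$. Hence $R\le f$ and $|\nabla f|^2\le f$, and $\sqrt f$ is $\frac12$-Lipschitz. By Cao--Zhou \cite{CZ} and Haslhofer--M\"uller \cite{HM}, $f$ has a minimum point $p$, with
\[
f(p)\le\frac n2,\qquad f(x)\ge\frac14\big(d(p,x)-5n\big)_+^2,\qquad |B(p,r)|\le Cr^n .
\]
In particular $f$ is proper, and
\begin{equation}\label{integrable}
\int_M(1+f)^ke^{-\kappa f}dv<\infty\qquad\text{for all }k\ge0,\ \kappa>0.
\end{equation}

Fix a smooth $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $L\ge1$ put $\chi_L=\eta(f/L)\in C_c^\infty(M)$. Since $\Delta_ff=\frac n2-f$, the functions $|\nabla\chi_L|$ and $|\Delta_f\chi_L|$ are bounded independently of $L$, and they vanish on $\{f<L\}$. Testing with $\chi_L$ shows that $\int_M\operatorname{div}X\,dv=0$ whenever $|X|$ and $\operatorname{div}X$ are integrable. Together with \eqref{integrable}, this justifies the integrations by parts below.

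The kernel $H_f$ is smooth, positive and symmetric, and its semigroup $P_t$ satisfies $P_t1=1$; see \cite{Gri}. We call $u$ an \emph{admissible solution} if
\[
u(\cdot,t)=P_tu_0,\qquad u_0=\varepsilon+\varphi,\qquad \varepsilon>0,\quad 0\le\varphi\in C_c^\infty(M).
\]
Such a $u$ is smooth on $M\times[0,\infty)$, and for some constant $C$,
\begin{equation}\label{bounds}
\varepsilon\le u\le C,\qquad |\partial_tu|=|\Delta_fu|=|P_t\Delta_f\varphi|\le C,\qquad |\nabla u|\le Ce^{-t/2}.
\end{equation}
The last bound is the Bakry--\'Emery estimate $|\nabla P_t\varphi|^2\le e^{-t}P_t|\nabla\varphi|^2$, valid on any complete manifold with $Rc+Hess\,f\ge\frac12g$; see \cite[Section 3.2]{BGL}.

For a positive function $\rho$, write
\[
\cF(\rho)=\int_M\left(|\nabla\ln\rho|^2+R\right)\rho\,dv .
\]
We use the inequality of \cite[Theorem 1]{LW} in the following form, which is proved in Section \ref{sec-lsi}.

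\begin{proposition}[Li--Wang]\label{pLSI}
Let $\rho>0$ be smooth with $\int_M\rho\,dv=1$. Suppose that $\rho\le Ce^{-\kappa f}$ and $|\nabla\ln\rho|^2\le C(1+f)$ for some $C,\kappa>0$. Then for every $\tau>0$,
\begin{equation}\label{LSI}
\tau\cF(\rho)-\int_M\rho\ln\rho\,dv\ \ge\ \bmu+n+\frac n2\ln(4\pi\tau).
\end{equation}
\end{proposition}

\section{Ultracontractivity}\label{sec-ultra}

In this section all integrals are over $M$ with respect to $dv$. We begin with an identity that holds for any weight and any exponent.

\begin{lemma}\label{lidentity}
Let $u$ be an admissible solution, and let $a(t)>0$ and $q(t)\in(0,1)$ be smooth on $(0,T)$. Define $N(t)$ and a probability density $\rho(\cdot,t)$ by
\begin{equation}\label{defN}
N=\ln\big\|ue^{-af}\big\|_{L^{1/q}(dv)},\qquad \ln u=q\ln\rho+af+N.
\end{equation}
Then $\rho$ satisfies the hypotheses of Proposition \ref{pLSI}, and
\begin{equation}\label{Nprime}
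\begin{split}
N'={}&-q'\int\rho\ln\rho-q(1-q)\cF(\rho)+\frac n2(q+a-2aq)\\
&-\big(a'+a(1-a)\big)\int f\rho-(a-q)^2\int R\rho .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{integrable} and \eqref{bounds}, $N$ is differentiable, and locally uniformly in $t$,
\[
\rho\le Ce^{-\kappa f},\qquad |\ln\rho|+|\partial_t\ln\rho|+|\nabla\ln\rho|^2+|\Delta u|\le C(1+f).
\]
So we may differentiate under the integral sign and integrate by parts. Differentiate the second equation of \eqref{defN} in $t$ and integrate against $\rho$. Since $\int\rho\,\partial_t\ln\rho=0$ and $\nabla\ln u=q\nabla\ln\rho+a\nabla f$, we get
\begin{align*}
N'+q'\int\rho\ln\rho+a'\int f\rho
&=\int\frac{\Delta_fu}u\,\rho
=\int\big\langle\nabla\ln u,\ \nabla\ln u-\nabla\ln\rho-\nabla f\big\rangle\rho\\
&=-\int\big\langle q\nabla\ln\rho+a\nabla f,\ (1-q)\nabla\ln\rho+(1-a)\nabla f\big\rangle\rho\\
&=\int\Big(-q(1-q)|\nabla\ln\rho|^2-a(1-a)|\nabla f|^2+(q+a-2aq)\Delta f\Big)\rho .
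\end{align*}
Now substitute $|\nabla f|^2=f-R$ and $\Delta f=\frac n2-R$. The coefficient of $\int R\rho$ is
\[
a(1-a)-(q+a-2aq)=-q(1-q)-(a-q)^2,
\]
and \eqref{Nprime} follows.
\end{proof}

All of our kernel estimates come from the next theorem.

\begin{theorem}\label{tfamily}
On every Ricci shrinker, for all $x,y\in M$, $T>0$ and $c>-e^{-T}$,
\begin{equation}\label{family}
H_f(x,y,T)\le\frac{e^{-\bmu}}{\left(4\pi(1-e^{-T})\right)^{\frac n2}}
\exp\left(\frac{f(x)}{1+ce^T}+\frac{c\,f(y)}{1+c}\right).
\end{equation}
\end{theorem}

\begin{proof}
On $(0,T)$, the three functions
\[
a_-=\frac1{1-e^t},\qquad a=\frac1{1+ce^t},\qquad a_+=\frac1{1-e^{t-T}}
\]
solve $z'=z^2-z$ and satisfy $a_-<0<a<a_+$. Moreover, $a$ is continuous and positive on $[0,T]$. Put
\[
\tau=\frac1{a_+-a_-}>0,\qquad q=\frac{a-a_-}{a_+-a_-}\in(0,1).
\]
The difference of two solutions $z_1>z_2$ has logarithmic derivative $z_1+z_2-1$. Therefore
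\begin{equation}\label{odes}
\frac{\tau'}\tau=1-a_+-a_-,\qquad q'=q(a-a_+)=-\frac{q(1-q)}\tau<0,
\end{equation}
and consequently
\begin{equation}\label{exact}
2q'+(q+a-2aq)-q\frac{\tau'}\tau=a-q(a_+-a_-)=a_-=-\frac d{dt}\ln(1-e^{-t}).
\end{equation}

Let $u$ be an admissible solution. In \eqref{Nprime}, the coefficient of $\int f\rho$ vanishes and the last term is nonpositive. By \eqref{odes} and \eqref{LSI},
\begin{align*}
N'&\le q'\left(\tau\cF(\rho)-\int\rho\ln\rho\right)+\frac n2(q+a-2aq)\\
&\le q'\left(\bmu+n+\frac n2\ln(4\pi\tau)\right)+\frac n2(q+a-2aq).
\end{align*}
In view of \eqref{exact}, this says precisely that
\[
\Phi(t):=N-q\left(\bmu+\frac n2\ln(4\pi\tau)\right)+\frac n2\ln(1-e^{-t})
\quad\text{is nonincreasing on }(0,T).
\]

It remains to compare the two ends. As $t\to0$, we have $\tau/t\to1$ and $1-q=\tau(a_+-a)=O(t)$. By dominated convergence,
\[
\lim_{t\to0}\Phi=\ln\int u_0e^{-a(0)f}-\bmu-\frac n2\ln(4\pi).
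\]
As $t\to T$, we have $\tau\to0$ and $q=O(\tau)$, so $q\ln\tau\to0$. Also $N\ge q\ln|B|+\inf_B(\ln u-af)$ for every ball $B$ centered at $x$. Letting $t\to T$ and then shrinking $B$ gives
\[
\liminf_{t\to T}\Phi\ge\ln u(x,T)-a(T)f(x)+\frac n2\ln(1-e^{-T}).
\]
Hence
\[
\int H_f(x,\cdot,T)\,u_0\,e^{-f}=u(x,T)
\le\frac{e^{-\bmu}\,e^{a(T)f(x)}}{\left(4\pi(1-e^{-T})\right)^{\frac n2}}\int u_0\,e^{-a(0)f}.
\]
Write $u_0=\varepsilon+\varphi$, let $\varepsilon\to0$, and let $\varphi$ concentrate at $y$. Since $1-a(0)=c/(1+c)$, we obtain \eqref{family}.
\end{proof}

\begin{remark}
The Gaussian shrinker explains the choice of $q$. There $u=H_f(\cdot,0,t)$ is a multiple of $e^{a_-f}$, so $\rho$ is a multiple of $e^{-f/\tau}$. This is the extremal of \eqref{LSI} at scale $\tau$, so nothing is lost at any time.
\end{remark}

\section{Upper bounds}\label{sec-upper}

We apply \eqref{family} with $T=t$ and make three choices of $c$.

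\begin{proof}[\textbf{Proof of Theorem \ref{tA}}]
Take $c=e^{-t/2}$. Then
\[
\frac1{1+ce^t}=\frac c{1+c}=\frac1{1+e^{t/2}}=\frac12\left(1-\tanh\frac t4\right).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tB}}]
By symmetry we may assume $f(x)\le f(y)$. Put $r=e^{-t/2}$. As $c$ ranges over $(-r^2,\infty)$, the number $\theta=r(1+c)/(r^2+c)$ ranges over $(r,\infty)$, and
\[
\frac1{1+ce^t}=\frac r{1+r}+\frac{r(\theta-1)}{1-r^2},\qquad
\frac c{1+c}=\frac r{1+r}+\frac{r(\theta^{-1}-1)}{1-r^2}.
\]
The exponent in \eqref{family} therefore equals
\[
\frac{f(x)+f(y)}2\left(1-\tanh\frac t4\right)
+\frac{(\theta-1)f(x)+(\theta^{-1}-1)f(y)}{2\sinh\frac t2}.
\]
The infimum of the last numerator over $\theta\ge1$ is $-\big(\sqrt{f(x)}-\sqrt{f(y)}\big)^2$.
\end{proof}

A negative $c$ gives decay away from the minimum point $p$. The following statement contains \cite[Theorem 1.2]{WW}.

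\begin{corollary}
For $\delta>\frac12$ and $t\ge1$,
\[
H_f(p,x,t)\le C(n,\delta)\,e^{-\bmu}\exp\left(-\frac{e^{-2\delta t}}{1-e^{-2\delta t}}f(x)\right).
\]
For $D>4$ and $0<t\le\frac43$,
\[
H_f(p,x,t)\le\frac{C(n,D)\,e^{-\bmu}}{(1-e^{-t})^{\frac n2}}\exp\left(-\frac{d^2(p,x)}{Dt}+\frac{f(x)}2\right).
\]
\end{corollary}

\begin{proof}
For the first bound take $c=-e^{-2\delta t}$, and note that
\[
\frac{f(p)}{1+ce^t}\le\frac n{2(1-e^{1-2\delta})}.
\]

For the second we quote a general theorem of Coulhon--Sikora \cite[Theorem 3.3 and Section 4]{CS}, which is used nowhere else in this paper. Let $V\ge0$ be smooth on a complete manifold. If the heat kernel of $\Delta-V$ is at most $At^{-n/2}$ for all $t>0$, then it is at most
\[
C(n)\,A\,t^{-\frac n2}\left(1+\frac{d^2(x,y)}{4t}\right)^{\frac n2}e^{-\frac{d^2(x,y)}{4t}}.
\]
For $V=(f+R)/4$ the kernel is $e^{-nt/4}H_\phi$. By Theorem \ref{tA},
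\[
e^{-\frac{nt}4}H_\phi\le e^{-\bmu}\left(8\pi\sinh\frac t2\right)^{-\frac n2}\le e^{-\bmu}(4\pi t)^{-\frac n2}.
\]
The claim now follows from $D>4$, $1-e^{-t}\le t\le\frac43$ and $f(p)\le\frac n2$.
\end{proof}

\section{Scalar curvature}\label{sec-scalar}

As in \cite[Section 9]{WW}, we find a point of small scalar curvature near a given point and then integrate $\nabla R$. To find it we use the second variation argument of Cao--Zhou \cite{CZ}, with the test function cut off over a short final interval. The constant does not involve $\bmu$.

\begin{proposition}\label{plow}
If $d(p,x)\ge2$ and $0<\varepsilon\le1$, then there is a point $y$ with
\[
d(x,y)\le\varepsilon,\qquad R(y)\le\frac{8n}\varepsilon\sqrt{f(y)}.
\]
\end{proposition}

\begin{proof}
Let $\gamma:[0,d]\to M$ be a unit speed minimizing geodesic from $p$ to $x$. Let $y$ maximize $|\nabla f|$ on $\gamma([d-\varepsilon,d])$, and set $\psi(s)=\min\{s,1,(d-s)/\varepsilon\}$. The second variation formula and \eqref{shrinker} give
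\begin{align*}
\frac{2(n-1)}\varepsilon\ge(n-1)\int_0^d(\psi')^2ds
&\ge\int_0^d\psi^2Rc(\gamma',\gamma')\,ds\\
&=\frac12\int_0^d\psi^2ds+\int_0^d(\psi^2)'(f\circ\gamma)'\,ds\\
&\ge\frac d2-1-\max_{\gamma([0,1])}|\nabla f|-|\nabla f|(y).
\end{align*}
For every $s$ we have $|\nabla f|\le\sqrt f\le\sqrt{n/2}+s/2$ at $\gamma(s)$. Using this on $\gamma([0,1])$ and at $y$, we find
\[
\sqrt{f(y)}-|\nabla f|(y)\le\sqrt{2n}+\frac32+\frac{2(n-1)}\varepsilon\le\frac{4n}\varepsilon .
\]
Multiply by $\sqrt{f(y)}+|\nabla f|(y)\le2\sqrt{f(y)}$ and use $R=f-|\nabla f|^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tC}}]
Fix $A>0$. For $f(x)$ large, apply Proposition \ref{plow} with $\varepsilon=A/\sqrt{f(x)}$. Since $\sqrt f$ is Lipschitz, $f/f(x)\to1$ uniformly on $B(x,1)$ as $f(x)\to\infty$. Hence
\[
R(x)\le R(y)+\varepsilon\sup_{B(x,1)}|\nabla R|\le\left(\frac{8n}A+o(1)\right)f(x).
\]
Thus $\limsup_{f\to\infty}R/f\le8n/A$, and $A$ is arbitrary.
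\end{proof}

\section{Logarithmic Sobolev inequality}\label{sec-lsi}

Proposition \ref{pLSI} is due to Carrillo--Ni \cite{CN} for $\tau=1$ and to Li--Wang \cite{LW} in general. The proof below is Perelman's monotonicity \cite{P}, on which \cite{LW} is based, written on the fixed metric (compare \cite[Section 7]{WW}). In this form it is the argument of Bakry--\'Emery \cite{BE} with the trace of the Hessian retained.

\begin{proof}[\textbf{Proof of Proposition \ref{pLSI}}]
First let $u$ be an admissible solution with $\int u\,dv_f=1$, and let $\rho=ue^{-f}$. Set
\[
S=\int\rho\ln\rho\,dv,\qquad J=\int\frac{|\nabla u|^2}u\,dv_f,\qquad
E=\int\left(f-\frac n2\right)u\,dv_f,\qquad K=J-E.
\]
Since $\Delta_ff=\frac n2-f$, we have $E=\int\langle\nabla f,\nabla u\rangle\,dv_f$. Integration by parts and \eqref{identities} give
\[
E'=-E,\qquad S'=-K,\qquad K=-\int u\,\Delta\ln u\,dv_f,\qquad
\cF(\rho)=J-2E+\int fu\,dv_f=K+\frac n2 .
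\]
By \eqref{shrinker}, the Bochner formula reads
\[
(\partial_t-\Delta_f)\frac{|\nabla u|^2}u=-\frac{|\nabla u|^2}u-2u\,|Hess\ln u|^2 .
\]
Integrate it against $\chi_L\,dv_f\,dt$ over a bounded time interval and let $L\to\infty$. The term containing $\Delta_f\chi_L$ tends to zero, because $|\nabla u|^2/u$ is bounded and $dv_f$ is finite. So $J$ is locally absolutely continuous, and for almost every $t$,
\[
J'+J=-2\int u\,|Hess\ln u|^2dv_f\le-\frac2n\int u\,(\Delta\ln u)^2dv_f\le-\frac2nK^2 .
\]
Therefore $K'\le-K-\frac2nK^2$. Put $\sigma(t)=1+(\tau-1)e^{-t}>0$, so that $\sigma'=1-\sigma$, and let
\[
W=\sigma\left(K+\frac n2\right)-S-n-\frac n2\ln(4\pi\sigma).
\]
Then
\[
W'\le2(1-\sigma)K-\frac{2\sigma}nK^2-\frac{n(1-\sigma)^2}{2\sigma}
=-\frac{2\sigma}n\left(K-\frac{n(1-\sigma)}{2\sigma}\right)^2\le0 .
\]
As $t\to\infty$, \eqref{bounds} shows that $J,E\to0$ and that $u$ converges pointwise and boundedly to the constant $(4\pi)^{-n/2}e^{-\bmu}$. Hence $S\to-\bmu-\frac n2\ln(4\pi)-\frac n2$ and $W\to\bmu$. We conclude that $W(0)\ge\bmu$, which is \eqref{LSI} for the density $u_0e^{-f}$.

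Now let $\rho$ be as in the proposition, with $\kappa\le1$, and put $\rho_L=\chi_L^2\rho+L^{-1}e^{-f}$. After normalization, $\rho_L$ has the form just treated. We have $\rho_L\to\rho$ locally smoothly, and uniformly in $L$,
\[
\rho_L\le Ce^{-\kappa f},\qquad |\rho_L\ln\rho_L|\le C\sqrt{\rho_L},
\]
\[
|\nabla\sqrt{\rho_L}|^2\le|\nabla(\chi_L\sqrt\rho)|^2+|\nabla e^{-f/2}|^2\le C(1+f)e^{-\kappa f}.
\]
By \eqref{integrable} and dominated convergence, \eqref{LSI} passes to the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGM} D. Bakry, F. Bolley, I. Gentil and P. Maheux, \emph{Weighted Nash inequalities}, Rev. Mat. Iberoam. 28 (2012), 879--906.

\bibitem{BCL} D. Bakry, D. Concordet and M. Ledoux, \emph{Optimal heat kernel bounds under logarithmic Sobolev inequalities}, ESAIM Probab. Statist. 1 (1997), 391--407.

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

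\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{CZ} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010), 175--185.

\bibitem{CN} J. Carrillo and L. Ni, \emph{Sharp logarithmic Sobolev inequalities on gradient solitons and applications}, Comm. Anal. Geom. 17 (2009), 721--753.

\bibitem{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem{CS} T. Coulhon and A. Sikora, \emph{Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem}, Proc. Lond. Math. Soc. 96 (2008), 507--544.

\bibitem{DS} E. B. Davies and B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. 59 (1984), 335--395.

\bibitem{Gri} A. Grigor'yan, \emph{Heat kernels on weighted manifolds and applications}, Contemp. Math. 398 (2006), 93--191.

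\bibitem{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{HM} R. Haslhofer and R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011), 1091--1116.

\bibitem{LW} Y. Li and B. Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 194.

\bibitem{LT} M. Loss and B. Thaller, \emph{Optimal heat kernel estimates for Schr\"odinger operators with magnetic fields in two dimensions}, Comm. Math. Phys. 186 (1997), 95--107.

\bibitem{Ma} H. Macbeth, \emph{Sharp $L^2$ estimates for the drift heat equation on shrinking Ricci solitons}, arXiv:2402.03304.

\bibitem{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{WW} B. Wang and J. Wang, \emph{Heat kernel on Ricci shrinker metric measure spaces}, arXiv:2609.18594.

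\bibitem{Wu} J.-Y. Wu, \emph{Sharp Gaussian upper bounds for Schr\"odinger heat kernel on gradient shrinking Ricci solitons}, arXiv:2006.13475.

\end{thebibliography}

\end{document}
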